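# Regular gravastars on the brane with a timelike extra dimension and their closest approach to the horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the Shtanov–Sahni brane admits gravastars that solve all the effective field equations and have no surface layers. A de Sitter core is joined to a Schwarzschild or tidal-charge exterior by a finite shell of isotropic stiff fluid, with continuous pressure. Each solution extends to a five-dimensional Einstein bulk near the brane. At large mass the surface can be placed at any proper distance greater than $d_*\simeq4.20\,\ell$ from the would-be horizon, where $\ell$ is the bulk curvature radius. This constant is optimal among all stars with causal fluid and non-negative Misner–Sharp mass, however the Weyl stresses are otherwise distributed. For a Schwarzschild exterior the largest surface redshift is therefore asymptotically $0.952\,M/\ell$. A second family obeys the effective null, weak and dominant energy conditions everywhere, and exists for every compactness below $8/9$.

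## I. Introduction

Classical gravitational collapse ends in a singularity [1]. The gravastar of Mazur and Mottola [2] is a regular alternative, with a vacuum condensate $p=-\rho$ in the core, a shell of stiff matter, and an empty exterior. Its most delicate part is the shell. In general relativity a perfect fluid with continuous pressure cannot join the core to the exterior [3]. Existing models therefore use surface layers [2,4], anisotropic matter [5], or discontinuous pressure [6]. Their stresses diverge as the surface approaches the horizon [7], and nothing in the classical theory fixes how near that approach can be.

Braneworld gravity offers both a source of anisotropy, the projected bulk Weyl tensor [8], and a new length, the bulk curvature radius $\ell$. Gravastars have accordingly been studied on the Randall–Sundrum brane [9]. In the Shtanov–Sahni (SS) model [10] the extra dimension is timelike and the brane tension $\sigma$ is negative. The quadratic matter corrections then change sign, and collapsing dust bounces below the critical density $\rho_c=2|\sigma|$ [11].

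Ghosh, Sengupta and Bamba [12] proposed a gravastar on the SS brane with a finite stiff shell. They prescribe $g_{tt}$, both Weyl functions and the equation of state, and obtain $g_{rr}$ from the radial equation. This overdetermines the system, and the remaining equations fail. Their Weyl anisotropy is a nonzero constant in the core, although it must vanish at a regular centre. Their pressure also jumps at the outer face, where the metric is matched smoothly, which contradicts conservation of the brane stress tensor.

Here we construct consistent gravastars in the same theory and determine how compact they can be. The answer is governed by

$$
g_*^2=\frac{3}{2\ell^2}\max_{X\ge5}\frac{(\ln X-2+2/X)^2}{2X-3+\ln X+1/X},\qquad d_*=\frac1{g_*}\simeq4.20\,\ell. \tag{1.1}
$$

Let $g$ be the proper acceleration of a static observer at the surface. Theorem 1 shows that every $g\in(0,g_*)$ is realized by gravastars of all sufficiently large masses. Theorem 2 shows that no causal star of non-negative Misner–Sharp mass exceeds $g_*$, apart from an explicit correction that vanishes at large mass.

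Earlier compactness limits for brane stars [13] restrict the density profile or the Weyl terms, and limits in other theories with bounded curvature [14] assume a decreasing mean density. We use the on-brane formulation of Visser and Wiltshire [15]. The idea that the stiffest equation of state is extremal comes from the neutron-star bounds of Ref. [16], but the functional maximized here is different. To our knowledge the solutions and the limit (1.1) are new.

Section II sets out the equations in the three regions, and Sec. III studies the shell. Section IV carries out the matching and the extension into the bulk. Section V treats the redshift and the energy conditions, and Sec. VI concludes.

## II. Mathematical formalism and solutions

As in Ref. [12], we omit induced gravity and tune the brane cosmological constant to zero. With $G=c=1$, the bulk satisfies $R_{AB}=4g_{AB}/\ell^2$, where $8\pi\rho_c=12/\ell^2$. Unless they are displayed, **we set $\ell=1$ and measure the fluid variables $\rho,p$ in units of $\rho_c$.**

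We use the proper radial distance $x$, with a prime for $d/dx$:

$$
ds^2=-N^2dt^2+dx^2+r^2d\Omega^2,\qquad \alpha=\frac{r'}r,\quad\beta=\frac{N'}N,\quad\Theta=\beta+2\alpha. \tag{2.1}
$$

The effective field equations are

$$
\begin{aligned}
\rho^{\rm eff}&\equiv\frac{1-r'^2}{r^2}-\frac{2r''}r=12\rho(1-\rho)-12\,\mathcal U,\\
p_r^{\rm eff}&\equiv2\alpha\beta-\frac{1-r'^2}{r^2}=12[p-\rho(\rho+2p)]-4\,\mathcal U-8\mathcal P,\\
p_t^{\rm eff}&\equiv\frac{N''}N+\frac{r''}r+\alpha\beta=12[p-\rho(\rho+2p)]-4\,\mathcal U+4\mathcal P,
\end{aligned} \tag{2.2}
$$

where $\mathcal U,\mathcal P$ are the Weyl terms $U/\rho_c,P/\rho_c$ of Ref. [12]. Matter conservation gives

$$
p'=-(\rho+p)\beta. \tag{2.3}
$$

The Weyl terms cancel in the Ricci scalar $\mathcal R=\rho^{\rm eff}-p_r^{\rm eff}-2p_t^{\rm eff}$:

$$
\mathcal R=-12F,\qquad F=3p-\rho-2\rho(\rho+3p). \tag{2.4}
$$

Two equivalent forms of this equation are

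$$
\Theta'=6F+\frac1{r^2}-\Theta^2+2\alpha\Theta-3\alpha^2,\qquad
(N\Theta)'=N\left[6F+\frac{1-3r'^2}{r^2}\right]. \tag{2.5}
$$

Conversely, given a solution of (2.3) and (2.4), define $\mathcal U$ by the first line of (2.2) and $\mathcal P$ by $p_t^{\rm eff}-p_r^{\rm eff}=12\mathcal P$. All three equations then hold, and the Weyl conservation law follows from the Bianchi identity. Thus, once the equation of state is fixed, exactly one further function is free [15].

By a *regular star* we mean a solution with the following properties.

- The centre $x=0$ is smooth, $N>0$, and $r>0$ for $x>0$.
- The functions $N,N',r,r',p$ are continuous and piecewise $C^1$. The density may jump, but there are no surface layers.
- The fluid obeys the dominant energy condition $|p|\le\rho$.
- At the surface $x_s$ we have $p=0$ and $r'>0$.

A subscript $s$ denotes surface values, and $g=\beta_s<\Theta_s$. We call the star *causal* if, for $p\ge0$, the difference $\rho-p$ is a nondecreasing function of $p$. This means $0\le dp/d\rho\le1$, with first-order phase transitions allowed.

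The function $F$ is linear in $p$. At $p=\rho,\ 0,\ -\rho$ it equals $2\rho-8\rho^2$, $-\rho-2\rho^2$ and $-4\rho(1-\rho)$, respectively. Hence

$$
F\le\tfrac18\qquad\text{if }\ 0\le p\le\rho,\quad\text{or if }\ |p|\le\rho\le1. \tag{2.6}
$$

This lower bound on $\mathcal R$ comes from the timelike sign of the quadratic term.

### A. Interior solution

In the core we take $p=-\rho=-B$ and $\mathcal U=\mathcal P=0$. The solution is de Sitter space:

$$
r=\frac{\sin Hx}H,\qquad N=N_c\cos Hx,\qquad H^2=4B(1-B). \tag{2.7}
$$

### B. Active gravitational mass

The Misner–Sharp mass is

$$
m=\tfrac12r(1-r'^2)=\tfrac12\int\rho^{\rm eff}r^2dr.
$$

In the core $m=H^2r^3/2$. The condition $m\ge0$ is equivalent to $|r'|\le1$, and it allows $\rho^{\rm eff}$ to be negative locally.

### C. Intermediate shell

For $p=\rho$, Eq. (2.3) gives $p\propto N^{-2}$, which can reach neither $-B$ nor $0$. We therefore use self-bound stiff matter, $p=\rho-k$, with surface density $k>0$. Its sound speed is still the speed of light. With $\xi=N_s^2/N^2$, Eq. (2.3) gives

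$$
p=\frac k2(\xi-1),\qquad\rho=\frac k2(\xi+1),\qquad F=F_k(\xi)\equiv k(\xi-2)-k^2(2\xi^2+\xi-1). \tag{2.8}
$$

For our main family we fix the free function by

$$
r'=(1+\lambda s)N,\qquad s=x_s-x, \tag{2.9}
$$

where the constant $\lambda$ will follow from the matching. This implies $\rho^{\rm eff}+p_r^{\rm eff}=2\lambda N/r$.

### D. Exterior solution

Outside we take the tidal-charge metric [17],

$$
N^2=r'^2=f=1-\frac{2M}r-\frac Q{r^2},\qquad2M=(1-q)r_h,\quad Q=qr_h^2,\quad-1<q<1. \tag{2.10}
$$

The would-be horizon has radius $r_h$ and surface gravity $\kappa=(1+q)/2r_h$. The case $q=0$ is Schwarzschild.

To resolve the region near $r_h$, put $\varepsilon=1/r_h$, $\eta=\varepsilon^2$ and $r=r_h(1+\eta w)$. Then $\sqrt f=\varepsilon\nu$, with

$$
\nu^2=\frac{w(1+q+\eta w)}{(1+\eta w)^2},\qquad g=\partial_w\nu\big|_{w_s},\qquad d=\int_0^{w_s}\frac{dw}\nu. \tag{2.11}
$$

Here $d$ is the proper distance from the surface to $r_h$ in the continued exterior metric. At $\eta=0$,

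$$
w_s=\frac{1+q}{4g^2},\qquad\nu_sg=\frac{1+q}2,\qquad d=\frac1g. \tag{2.12}
$$

Since $\partial_w^2\nu\ne0$ at $\eta=0$, a fixed $g>0$ determines $w_s$ as a smooth function of small $\eta$.

## III. Physical properties of the gravastar

### A. Matter density and pressure of the shell

The acceleration that a shell can sustain will be controlled by the integral of $F$ across it. For the fluid (2.8) this integral is

$$
I(k,X)=\int_1^X\frac{F_k\,d\xi}{2\xi^2}=\frac k2A(X)-\frac{k^2}2D(X), \tag{3.1}
$$

$$
A=\ln X-2+\frac2X,\qquad D=2X-3+\ln X+\frac1X.
$$

For $X>1$ we have $D>0$, and $A$ is positive precisely beyond a point $X_0\in(4.9,5)$. There the best choice is $k=A/2D$, which gives $I=A^2/8D$.

The derivative of $A^2/D$ has the sign opposite to that of

$$
G=A\left[X+\frac52+\frac9{2(X-2)}\right]-D.
$$

For $X>X_0$, the derivative $G_X=A[1-9/(2(X-2)^2)]-D_X/2$ is increasing, so $G$ is convex. Also $G(X_0)<0$, $G(48)\simeq-0.1$ and $G(49)\simeq0.8$. Hence $I$ has a unique maximum $I_*$ over $k\ge0$, $X\ge1$:

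$$
X_*\simeq48.1,\qquad k_*\simeq0.00986,\qquad I_*\simeq0.00472,\qquad g_*^2=12I_*. \tag{3.2}
$$

No other causal fluid does better.

**Lemma 1.** *In a causal star, suppose that $N'>0$ on a layer adjoining the surface, parametrized by $1\le\xi\le X$. Then $\int_1^XF\,d\xi/2\xi^2\le I_*$.*

*Proof.* Put $K=(\rho+p)/\xi\ge0$. Equation (2.3) reads $p_\xi=K/2$, so $p$ is non-negative and nondecreasing in $\xi$. Differentiating $\xi K=2p+(\rho-p)$ gives $\xi\,dK=d(\rho-p)\ge0$. Thus $K$ is nondecreasing and $p$ is convex.

Substituting $\rho=K\xi-p$ and integrating by parts, we find

$$
\int_1^X\frac{F\,d\xi}{2\xi^2}=\int_1^X\left(\frac K{2\xi}-K^2+\frac{p^2}{\xi^2}\right)d\xi-\frac{2p(X)+p(X)^2}X. \tag{3.3}
$$

Replace $K$ by its mean $k$ on $[1,X]$. This leaves $p(X)$ unchanged, and none of the three integrals decreases.

- For the first, use Chebyshev's integral inequality, since $K$ is nondecreasing and $1/\xi$ is decreasing.
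- For the second, use the Cauchy–Schwarz inequality.
- For the third, convexity gives $0\le p\le k(\xi-1)/2$.

The result is $I(k,X)\le I_*$. ∎

### B. Proper thickness

Let $n=N/N_s$, and let a dot denote $d/ds$. We show in Sec. IV that at large mass the shell approaches the solution of

$$
\ddot n=6F_k(n^{-2})\,n,\qquad n(0)=1,\qquad\dot n(0)=-g. \tag{3.4}
$$

Its first integral is $\dot n^2+12I(k,n^{-2})=g^2$.

Take $k=k_*$ and $0<g<g_*$. The function $F_k$ is a concave quadratic that is negative at $\xi=1$. So $I(k_*,\xi)$ first falls, then rises to $I_*$ between the two roots of $F_k$, and then falls again. The first solution $X_1$ of $12I(k_*,X_1)=g^2$ therefore has $F_k(X_1)>0$.

It follows that $n$ decreases to $X_1^{-1/2}$, turns, and returns to $n=1$ with $\dot n=+g$. This happens after the finite proper distance

$$
\Delta_0=\int_1^{X_1}\frac{d\xi}{\xi^{3/2}\sqrt{g^2-12I(k_*,\xi)}}. \tag{3.5}
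$$

The density is largest at the turning point. There $F>0$ implies $2\rho<(3p-\rho)/(3p+\rho)\le1/2$, so $\rho<1/4$.

## IV. Boundary and matching conditions

### A. Joining the three regions

**Theorem 1.** *Fix $-1<q<1$ and $0<g<g_*$. For every sufficiently large $r_h/\ell$ there is a regular causal star with surface acceleration $g$, core (2.7), shell (2.8)–(2.9) with $k=k_*$, and exterior (2.10). It has $m\ge0$ and $\rho<\rho_c/4$ everywhere. With $\Delta$ the shell thickness,*

$$
d=\frac1g,\qquad\Delta=\Delta_0,\qquad N_c=\frac{1+q}2,\qquad H=\frac1{r_h}, \tag{4.1}
$$

*each up to a relative error $O(\ell^2/r_h^2)$.*

*Proof.* We integrate inward from the surface. Write $N=\varepsilon\nu_sn$ and $r=r_h(1+\eta w)$, and put $j=\nu_s(1+\lambda s)n$, so that $r'=\varepsilon j$. Equations (2.9) and (2.4) become exactly

$$
\dot w=-j,\qquad
\ddot n=6F_k(n^{-2})\,n+\eta\left[\frac{2(j\dot n+n\,dj/ds)}{1+\eta w}+\frac{n(1-\eta j^2)}{(1+\eta w)^2}\right]. \tag{4.2}
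$$

The initial values $n=1$, $\dot n=-g$, $w=w_s$ make $N,N',r,r',p$ continuous at the surface.

The system is smooth in $(\lambda,\eta)$, including at $\eta=0$. There the equation for $n$ reduces to (3.4) and does not involve $\lambda$. For small $\eta$ and bounded $\lambda$, the solution therefore exists slightly beyond $s=\Delta_0$, has $n>0$, and depends smoothly on the parameters.

At the inner face $s=\Delta$, continuity of the pressure fixes

$$
B=\frac k2\left(1-n^{-2}\right).
$$

The shell joins a core (2.7) with continuous $N,N',r,r'$ if $0<r'<1$ and

$$
H^2r^2=1-r'^2=-rr'\beta.
$$

Indeed, the first equality determines a point $Hx<\pi/2$ of the core with the right $r$ and $r'$. The second matches $\beta$, and the free constant $N_c$ then matches $N$. In our variables these two conditions are

$$
\Phi_1=4B(1-B)-\frac{\eta(1-\eta j^2)}{(1+\eta w)^2}=0,\qquad
\Phi_2=j(1+\eta w)\frac{\dot n}n-1+\eta j^2=0. \tag{4.3}
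$$

At $\eta=0$, Eq. (2.12) shows that they are solved by

$$
\Delta=\Delta_0,\qquad1+\lambda\Delta_0=\frac2{1+q}.
$$

At this point

$$
\partial_\Delta\Phi_1=4kg,\qquad\partial_\lambda\Phi_1=0,\qquad\partial_\lambda\Phi_2=\tfrac12(1+q)\Delta_0,
$$

so the Jacobian is nonzero. The implicit function theorem gives smooth solutions $\Delta(\eta),\lambda(\eta)$ of (4.3).

For small $\eta>0$ we have $B=\eta/4+O(\eta^2)>0$. We also have $0<r'=\varepsilon j<1$ throughout the shell, so the core can be attached and $m\ge0$. In the shell $\rho-p=k$ and $\rho+p=k\xi$ are positive, and the strict bound $\rho<1/4$ persists by continuity. Finally, $N_c=N/r'=1/(1+\lambda\Delta)$ at the inner face, which completes (4.1). ∎

The profile (3.4) is only the leading approximation, but the solutions themselves satisfy every equation exactly. For $q=0$ the core has $-g_{tt}\to\frac14(1-H^2r^2)$. Mazur and Mottola found this factor $1/4$ for a gravastar with an infinitely thin null surface layer [4]. On the SS brane that layer is resolved into an isotropic fluid shell whose thickness is asymptotically independent of the mass.

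### B. Extension into the bulk

Choosing the Weyl terms on the brane is legitimate only if some bulk produces them. With a spacelike extra dimension the static bulk problem is elliptic [18], so data cannot be freely prescribed. With a timelike one it is a Cauchy problem, as noted in Ref. [12]. We must still check that it is solvable when the density jumps.

**Proposition 1.** *Every regular star with core (2.7) bounds, in a one-sided neighbourhood of the brane, a Lipschitz metric of signature $(-,-,+,+,+)$ that satisfies the brane junction condition and solves $R_{AB}=4g_{AB}$ without distributional sources.*

*Proof.* Away from the centre, take

$$
ds_5^2=e^{2\omega}(dx^2-dy^2)-e^{2a}dt^2+e^{2b}d\Omega^2,\qquad y\ge0.
$$

Subscripts $\pm$ denote $\partial_x\pm\partial_y$, and $\langle a,b\rangle=a_xb_x-a_yb_y$. The Einstein equations consist of the evolution equations

$$
\begin{aligned}
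a_{+-}&=-\langle a,a+2b\rangle-4e^{2\omega},\\
b_{+-}&=-\langle b,a+2b\rangle+e^{2\omega}(e^{-2b}-4),\\
\omega_{+-}&=\langle b,2a+b\rangle+e^{2\omega}(2-e^{-2b}),
\end{aligned} \tag{4.4}
$$

and, with $u=e^{a+2b}$, the constraints

$$
\mathcal C_\pm\equiv u_{\pm\pm}-2\omega_\pm u_\pm-2ub_\pm(2a_\pm+b_\pm)=0. \tag{4.5}
$$

On $y=0$ we set $\omega=0$, $a=\ln N$, $b=\ln r$. The junction condition [10] supplies

$$
\omega_y=b_y=-(1-2\rho),\qquad a_y=-(1+4\rho+6p). \tag{4.6}
$$

The system (4.4) is a semilinear wave system in one space dimension, and the data have bounded first derivatives. Integration along characteristics gives a contraction in $L^\infty$ for the fields and their first derivatives at small $y$. This yields a unique local Lipschitz solution.

For the constraints, note that $u_{+-}=ue^{2\omega}(2e^{-2b}-12)$ is Lipschitz. So are the initial values $u_x=u\Theta$ and $u_y=-3u(1+2p)$, because the density has cancelled. Hence $u_\pm$ are Lipschitz and $\mathcal C_\pm$ are bounded.

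Each factor in $\mathcal C_\pm$ is Lipschitz along almost every $\partial_\mp$ characteristic, so the product rule applies. Substitution of (4.4) gives $\partial_\mp\mathcal C_\pm=0$. On the brane, (4.6) gives

$$
\mathcal C_\pm=-u\left\{\mathcal R+12F\pm12\,[\,p'+(\rho+p)\beta\,]\right\},
$$

which vanishes by (2.3) and (2.4). The constraints therefore hold throughout.

Near the centre the solution is explicit:

$$
ds_5^2=-dz^2+[\cosh z-(1-2B)\sinh z]^2\,ds^2_{\rm core}.
$$

After passing from $z$ to conformal time $y$, it agrees with the previous solution on the overlap by uniqueness. ∎

## V. Physical viability and acceptability conditions

### A. Surface redshift

We now show that the range of $g$ in Theorem 1 is optimal. The argument uses neither the de Sitter core nor the choice (2.9).

**Theorem 2.** *Every regular causal star with $m\ge0$ and $r_s\ge16\ell$ satisfies*

$$
g<\Theta_s\le g_*\left[1+\frac{10}{g_*^2\ell^2}\left(\frac\ell{r_s}\right)^{2/3}\right]^{1/2}. \tag{5.1}
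$$

*Proof.* Rescale $t$ so that $N_s=1$, and define

$$
v=N\Theta,\qquad\zeta=(2/r_s)^{1/3}\le\tfrac12,\qquad v_0=\zeta+2\zeta^3\le\tfrac32\zeta.
$$

If $\Theta_s\le v_0$ there is nothing to prove, so suppose that $\Theta_s>v_0$.

Since $|r'|\le1$, we have $|\alpha|\le1/r\le\zeta^3$ down to depth $r_s/2=\zeta^{-3}$. Move inward from the surface. As long as $v\ge v_0$, the lapse decreases, because

$$
N'=v-2N\alpha\ge\zeta.
$$

It would reach zero within depth $1/\zeta<\zeta^{-3}$. Since $N>0$, the function $v$ must first reach $v_0$, at some value $N=N_0$. Call the intervening layer $J$. Its thickness is less than $1/\zeta$, and $p\ge0$ on it by (2.3).

On $J$ the ratio $\theta=v/N'$ obeys $|\theta-1|\le\delta\equiv2\zeta^2\le1/2$. Equation (2.5) gives

$$
\frac{d(v^2)}{dN}=\theta N\left[12F+\frac{2(1-3r'^2)}{r^2}\right].
$$

By (2.6), $\theta F\le(1-\delta)F+\delta/4$. Integration over $J$ therefore yields

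$$
\Theta_s^2\le12(1-\delta)\int_{N_0}^1FN\,dN+v_0^2+\tfrac32\delta+(1+\delta)\zeta^6
\le12(1-\delta)\int_{N_0}^1FN\,dN+6\zeta^2. \tag{5.2}
$$

With $\xi=N^{-2}$, the integral is the one bounded in Lemma 1. Since $6\zeta^2<10r_s^{-2/3}$, we obtain $\Theta_s^2\le g_*^2+10r_s^{-2/3}$. ∎

Now fix $q$ and let $r_h/\ell\to\infty$. By (2.11), (2.12) and Theorem 2, $w_s$ cannot stay below $(1+q)/4g_*^2$ by any fixed amount. Theorem 1 approaches this value. Both $d$ and the redshift $1+Z_s=1/\sqrt{f(r_s)}$ are monotonic in $w_s$. Over all regular causal stars with $m\ge0$ and exterior (2.10), we conclude that

$$
\boxed{\ \inf d\to d_*\simeq4.20\,\ell,\qquad\kappa\,\sup(1+Z_s)\to g_*\simeq0.238/\ell.\ } \tag{5.3}
$$

For a Schwarzschild exterior the largest redshift is asymptotically $0.952\,M/\ell$. The smallest value of $r_s-2M$ is asymptotically $2.21\,\ell^2/M$.

A gap of the same order remains if we drop both causality and $m\ge0$.

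**Proposition 2.** *In a regular star with $\mathcal R\ge-\mathcal R_0$, where $\mathcal R_0\ge0$, we have*

$$
\Theta^2\le\frac4{r^2}+\frac34\mathcal R_0\qquad\text{wherever }\Theta>0. \tag{5.4}
$$

*If $\rho\le\rho_c$, one may take $\mathcal R_0=3/(2\ell^2)$, for arbitrary Weyl stresses.*

*Proof.* Put $Y=\Theta^2-4/r^2$. For $\Theta>0$, Eq. (2.5) expresses $Y'$ as a concave quadratic in $\alpha$. Maximizing over $\alpha$ gives

$$
Y'\le-\Theta\left[\mathcal R+\frac43Y+\frac{2Y}{3r^2\Theta^2}\right].
$$

Suppose that $\Theta>0$ and $Y>3\mathcal R_0/4$ at some point. Then $Y$ increases inward, so $\Theta$ stays positive, and $-Y'\ge c\,\Theta$ for a constant $c>0$. Since $\Theta=(\ln Nr^2)'$, it follows that $Y\to\infty$ at the centre. But

$$
Y=\beta^2+4\alpha\beta+\frac{4(r'^2-1)}{r^2}
$$

is bounded at a smooth centre, a contradiction. The last statement follows from (2.4) and (2.6). ∎

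For a Schwarzschild exterior with compactness $C=2M/r_s$, Eq. (5.4) becomes

$$
C(9C-8)\le\frac92\,\frac{r_s^2}{\ell^2}\,(1-C). \tag{5.5}
$$

At large mass this gives $d\ge(2\sqrt2/3+o(1))\,\ell$. If instead $\mathcal R\ge0$, then (5.4) gives Buchdahl's bound $C\le8/9$, or $Z_s\le2$ [19]. That case is essentially the trace-condition inequality of Andréasson and of Karageorgis and Stalker [20]. The criterion $Z_s\le2$ used in Ref. [12] is thus valid when $\mathcal R\ge0$, but Theorem 1 shows that it is not a general limit on the SS brane.

### B. Energy conditions

The brane matter in Theorem 1 obeys the dominant energy condition everywhere. The shell also obeys the strong condition, since $\rho+3p=k(2\xi-1)>0$.

The effective stress tensor behaves differently. In the shell, $\rho^{\rm eff}=O(\eta)$ and $p_t^{\rm eff}=6F+O(\eta)$. The Weyl term therefore cancels the matter density to leading order, and the effective null condition fails near the faces, where $F<0$. Some such violation is unavoidable this close to the horizon.

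**Proposition 3.** *If a regular star with $m\ge0$ and $r_s\ge16\ell$ obeys the effective weak energy condition, then $g<11(\ell^2r_s)^{-1/3}$.*

*Proof.* We use the layer $J$ and Eq. (5.2), whose derivation did not require causality. We may again assume $\Theta_s>v_0$.

The effective weak condition gives $\rho^{\rm eff}\ge0$ and $\mathcal R\le4\rho^{\rm eff}$. From $\rho^{\rm eff}=r^{-2}-3\alpha^2-2\alpha'$ we obtain

$$
\int_J\rho^{\rm eff}dx\le\zeta^5+4\zeta^3\le5\zeta^3.
$$

Equation (2.5) gives $v'\ge-2\rho^{\rm eff}-2\zeta^6$. Hence $N'\le\Theta_s+13\zeta^3\le5\Theta_s$ on $J$.

Next, (2.3) implies $(pN^4)'=-(\rho-3p)N^3N'$. On $J$ we have $\rho-3p\le\mathcal R/12\le\rho^{\rm eff}/3$, so integration from the surface gives $pN^4\le9\Theta_s\zeta^3$. Since $F\le2p$,

$$
\int_{N_0}^1FN\,dN\le\int_0^\infty\min\left(\frac18,\frac{18\Theta_s\zeta^3}{N^4}\right)N\,dN=\frac32\sqrt{\Theta_s\zeta^3}.
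$$

With $t=\Theta_s/\zeta$, Eq. (5.2) becomes $t^2\le18\sqrt t+6$. Thus $t<8$, and $8\zeta<11r_s^{-1/3}$. ∎

Such stars must therefore stay a proper distance at least of order $(\ell^2M)^{1/3}$ from the horizon. At moderate redshift, the effective conditions can be met.

**Proposition 4.** *Fix $0<C<8/9$ and $0<k<1$. For every sufficiently large $r_s/\ell$ there is a regular causal gravastar with core (2.7), shell fluid (2.8), and a Schwarzschild exterior of compactness $C$. It obeys the effective null, weak and dominant energy conditions everywhere.*

*Proof.* Define

$$
\mu=\frac{\ell^2}{12k(1+2k)r_s^2},\qquad p=k\mu\chi,\qquad B=k\mu\chi_c.
$$

From here on, measure lengths in units of $r_s$, and put $\tau=(x_s-x)/\mu$. In place of (2.9) we prescribe $\beta(\tau)$ on $0\le\tau\le T$. With $\alpha=(\Theta-\beta)/2$, Eqs. (2.3) and (2.5) form a system that is smooth down to $\mu=0$:

$$
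r_\tau=-\mu r\alpha,\qquad\Theta_\tau=\tfrac12+O(\mu),\qquad\chi_\tau=(1+2\mu\chi)\beta. \tag{5.6}
$$

The surface values are $r=1$, $\chi=0$, and

$$
\beta_s=\frac C{2\sqrt{1-C}},\qquad\Theta_s=\frac{2-3C/2}{\sqrt{1-C}}<2.
$$

At $\tau=T$ we require $\chi=-\chi_c$, and we require $\Theta$ and $\beta$ to equal their core values

$$
\frac{2-3H^2r^2}{r\sqrt{1-H^2r^2}},\qquad-\frac{H^2r}{\sqrt{1-H^2r^2}},\qquad\text{where }H^2=\frac{\chi_c(1-B)}{3(1+2k)}.
$$

At $\mu=\chi_c=0$ these conditions reduce to

$$
T=T_0\equiv2(2-\Theta_s)>0,\qquad\beta(T)=0,\qquad\int_0^T\beta\,d\tau=0.
$$

Write $z=\tau/T$ and choose

$$
\beta=\beta_s(1-z)\left[(1+c_0)e^{-Lz}-c_0\right]+c_1z+c_2z(1-z).
$$

Here $L$ is large, and $c_0=O(1/L)$ is the positive constant that makes the first term integrate to zero. The three conditions then hold at $(T,c_1,c_2)=(T_0,0,0)$. There $\beta_\tau\le\beta_sc_0/T_0$, and we fix $L$ so that this is less than $1/6$.

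The Jacobian of the conditions on $(\Theta,\beta,\chi)$ with respect to $(T,c_1,c_2)$ is triangular, with diagonal $(1/2,\,1,\,T_0/6)$. The implicit function theorem therefore gives a matched solution for all small $\mu,\chi_c>0$, still with $\beta_\tau<1/6$.

Let $\vartheta=1/2-\beta_\tau>1/3$. In the shell $p_r^{\rm eff}=O(1)$ and $\mu\mathcal R=1+O(\mu)$. Up to terms $O(\mu)$,

$$
\mu\rho^{\rm eff}=\vartheta,\qquad\mu(\rho^{\rm eff}+p_t^{\rm eff})=\frac{3\vartheta-1}2,\qquad\mu(\rho^{\rm eff}-p_t^{\rm eff})=\frac{\vartheta+1}2.
$$

All three are positive. So $\rho^{\rm eff}>|p_r^{\rm eff}|$ and $\rho^{\rm eff}>|p_t^{\rm eff}|$ for small $\mu$. The core and the exterior satisfy the conditions trivially. ∎

These solutions have $\mathcal R\ge0$, so Proposition 2 shows that $8/9$ is the optimal compactness in that class. Proposition 1 supplies their bulk.

## VI. Conclusions

The SS brane supports gravastars with an isotropic, causal, finite shell and no surface layers. They solve the complete effective system, and their Weyl stresses come from a five-dimensional Einstein metric near the brane. This establishes the kind of object proposed in Ref. [12], for all sufficiently large masses and for either sign of the tidal charge.

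The timelike extra dimension also limits how closely these objects can imitate a black hole. The reversed quadratic term bounds the Ricci scalar from below, and this forces a gap of order $\ell$ between the surface and the horizon. For causal matter with $m\ge0$, the optimal gap at large mass is $d_*\simeq4.20\,\ell$. It is approached by stiff shells with surface density about $0.01\rho_c$.

Several questions remain open. The mass thresholds in the existence results are not explicit, and we have not found the optimal gap when $m$ may be negative. The bulk is constructed only near the brane, so global conditions on it could exclude some of these solutions, although the bounds would be unaffected. Finally, we have not proved dynamical stability. That problem requires perturbing the bulk and dealing with the tachyonic Kaluza–Klein modes of the SS model [10].
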